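# The exact order of the adaptivity gap for stochastic probing with subadditive objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the worst-case adaptivity gap of stochastic probing with $n$ elements and a monotone subadditive objective is $\Theta(\log^2 n/\log\log n)$. The best previous upper bound was $O(\log^3 n/\log\log n)$, and it required Bernoulli variables. Ours holds for arbitrary independent nonnegative variables and any prefix-closed constraint. The matching lower bound holds for Bernoulli variables, an XOS objective and a cardinality constraint. For general constraints allowing at most $r$ probes, we determine the gap up to a constant factor for every pair $(n,r)$. The answer is the same for XOS functions, monotone norms and subadditive functions.

## 1. Introduction

### The problem

An instance of stochastic probing consists of:

- independent nonnegative random variables $X_1,\dots,X_n$ with known laws;
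- a prefix-closed family $\mathcal F$ of sequences of distinct elements of $[n]$, each of length at most $r$;
- a monotone Borel function $f:\mathbb R_+^n\to\mathbb R_+$ with $f(0)=0$.

A policy probes elements along a sequence in $\mathcal F$ and sees $X_i$ when it probes $i$. If $P$ is the set of probed elements, it earns $f(X_P)$, where $X_P$ is $X$ with the coordinates outside $P$ set to zero.

Call a set *feasible* if it is the set of elements of a sequence in $\mathcal F$. Let $\mathrm{ADAP}$ be the supremum of $\mathbb E f(X_P)$ over all policies. Let $\mathrm{NA}$ be the maximum of $\mathbb E f(X_A)$ over fixed feasible sets $A$. The *adaptivity gap* is $\mathrm{ADAP}/\mathrm{NA}$.

We call $f$ *subadditive* if
$$f(x\vee y)\le f(x)+f(y)\qquad\text{for all }x,y,\tag{1}$$
where $\vee$ is the coordinatewise maximum. Every monotone $f$ with $f(x+y)\le f(x)+f(y)$ satisfies (1), and so every monotone norm does. Every monotone subadditive set function, applied to the support of $x$, also satisfies (1). This includes the XOS functions, which are the maxima of nonnegative additive functions.

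Throughout, $n\ge16$, $1\le r\le n$, and
$$\lambda=\frac{\ln n}{\ln\ln n}.$$

### Previous results

Gupta, Nagarajan and Singla [GNS17] conjectured that the gap is polylogarithmic for subadditive set functions. For XOS functions they proved a lower bound of $\Omega(\lambda)$, and of $\Omega(\log n/(\log\log n)^2)$ under a cardinality constraint. Kesselheim, Molinaro and Singla [KMS24] stated the conjecture for monotone norms.

Li, Liu and Zhang [LLZ25] proved both conjectures. For $r\ge2$ their bounds are $O(\lambda\log r)$ for monotone norms, and $O(\lambda\log r\log n)$ for subadditive set functions of Bernoulli variables. The extra factor $\log n$ comes from approximating a subadditive function by an XOS function.

Rubinstein and Singla [RS26] proved a lower bound of $\tilde\Omega(\log^2n)$ for XOS functions under general downward-closed constraints. This determines the XOS gap up to $\mathrm{poly}(\log\log n)$ factors. Zhang [Zha26] later found the exact orders for the related prophet and secretary problems. To our knowledge, the bounds above are the best known for probing.

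### New results

Define
$$G(n,r)=\begin{cases}\sqrt r,& r\le\lambda^2,\\[2pt] \lambda\,\bigl(1+\ln(r/\lambda^2)\bigr),& r\ge\lambda^2.\end{cases}$$
All implied constants below are absolute.

**Theorem 1.** Every instance with a subadditive objective satisfies $\mathrm{ADAP}\le O(G(n,r))\cdot\mathrm{NA}$.

**Theorem 2.** For every $n$ and $r$ there is an instance with Bernoulli variables, an XOS objective and a downward-closed constraint whose gap is $\Omega(G(n,r))$.

**Theorem 3.** Let $n$ be sufficiently large and let $(\ln n)^{13}\le r\le\sqrt n$. There is an instance with Bernoulli variables, an XOS objective and the constraint "probe at most $r$ elements" whose gap is $\Omega(\lambda\log r)$.

The objectives in Theorems 2 and 3 extend to monotone norms. So **the worst-case gap is $\Theta(G(n,r))$ for XOS functions, for monotone norms and for subadditive functions.** In terms of $n$ alone:

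| Setting | Previous lower bound | Previous upper bound | This paper |
|---|---|---|---|
| Subadditive | $\tilde\Omega(\log^2 n)$ [RS26] | $O\big(\frac{\log^3n}{\log\log n}\big)$, Bernoulli only [LLZ25] | $\Theta\big(\frac{\log^2n}{\log\log n}\big)$ |
| XOS, monotone norms | $\tilde\Omega(\log^2 n)$ [RS26] | $O\big(\frac{\log^2n}{\log\log n}\big)$ [LLZ25] | $\Theta\big(\frac{\log^2n}{\log\log n}\big)$ |
| XOS, cardinality constraint | $\Omega\big(\frac{\log n}{(\log\log n)^2}\big)$ [GNS17] | $O\big(\frac{\log^2n}{\log\log n}\big)$ [LLZ25] | $\Theta\big(\frac{\log^2n}{\log\log n}\big)$ |

Theorem 1 extends the main theorem of [LLZ25] from norms to all subadditive objectives with no loss. Even for norms, it is asymptotically stronger when $r\le\lambda^{2+o(1)}$. When $r\ge\lambda^{2+\varepsilon}$ for a fixed $\varepsilon>0$, Theorem 2 shows that their bound for norms cannot be improved.

### Ideas and credit

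The upper bound compares a policy with a random one of its paths on which the values are resampled, as in [GNS17]. In probabilistic language this is a decoupled tangent sequence [PG99]. From [LLZ25] we take the idea of scanning the path backwards and charging $O(\log n)$ for each selected element.

We replace their combinatorial greedy algorithm by rejection sampling from a posterior distribution, and their union bound by the chain rule for entropy. This gives a stochastic domination statement that does not depend on the objective. We can therefore repeat it until almost the whole adaptive outcome is covered, and no XOS approximation is needed.

The lower bounds use the tree example of [GNS17] on short groups of rounds. As in [RS26], layers of geometrically decreasing weight are tied together by codes. As in Zhang's lower bound for the prophet problem [Zha26], the overlaps are summable over all layers after the first disagreement. In that construction the factor $\lambda$ comes from forcing an online algorithm to commit. A non-adaptive prober selects in hindsight, so here the codes themselves must make the total overlap smaller by this factor. Theorem 3 adds a list-recovery argument.

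The proofs use only basic facts about Shannon entropy and elementary probability.

## 2. Covering an adapted sequence by decoupled pieces

Let $\Omega$ be a finite set, let $\bot\notin\Omega$ be a blank symbol, and put $\Omega_\bot=\Omega\cup\{\bot\}$. Let $H_0,\dots,H_r$ be finite-valued random variables, called *histories*, such that $H_t$ determines $H_{t-1}$. For $t\in[r]$, let $\xi_t\in\Omega_\bot$ be a function of $H_t$, and put
$$\mu_t(a)=\Pr[\xi_t=a\mid H_{t-1}].$$
The *decoupled sequence* $\eta=(\eta_1,\dots,\eta_r)$ is defined as follows: given $H_r$, its entries are independent and $\eta_t$ has law $\mu_t$.

For $S\subseteq[r]$, let $\xi_S$ be the sequence $\xi$ with all entries outside $S$ replaced by $\bot$. A function $F:\Omega_\bot^r\to\mathbb R$ is *monotone* if replacing an entry by $\bot$ never increases it. A random set $S\subseteq[r]$ is *dominated* if
$$\mathbb E F(\xi_S)\le\mathbb E F(\eta)\qquad\text{for every monotone }F.$$

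Fix $D\ge\max\{16,\,r|\Omega|\}$ and put
$$K=2e^3\sqrt{\ln D}+\frac{4\ln D}{\ln\ln D}.$$

**Lemma 4.** Let $M\subseteq\{t:\xi_t\ne\bot\}$ be a random set with $\mathbb E|M|\ge1$. It may depend on all of $H_r$ and on further randomness. Using additional independent coins, one can define a dominated set $S\subseteq M$ with $\mathbb E|S|\ge\mathbb E|M|/K$.

*Proof.* **Construction.** We define $Z=\xi_S$ in the order $t=r,r-1,\dots,1$. Suppose that $Z_{>t}=(Z_{t+1},\dots,Z_r)$ is already defined. For $a\in\Omega_\bot$, put
$$\pi_t(a)=\Pr[\xi_t=a\mid H_{t-1},Z_{>t}],\qquad \nu_t(a)=\Pr[\xi_t=a,\ t\in M\mid H_{t-1},Z_{>t}].$$
If $t\in M$, use a fresh coin to put $t$ in $S$ with probability $\min\{1,\mu_t(\xi_t)/\nu_t(\xi_t)\}$. The denominator is almost surely positive on this event. Set $Z_t=\xi_t$ if $t\in S$, and $Z_t=\bot$ otherwise. Then
$$\Pr[Z_t=a\mid H_{t-1},Z_{>t}]=\min\{\mu_t(a),\nu_t(a)\}\qquad(a\in\Omega).\tag{2}$$

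**Domination.** Sample $\eta$ conditionally independently of $Z$ given $H_r$. The law of $\eta_{\le t}$ given $(H_r,Z)$ is $\mu_1\otimes\dots\otimes\mu_t$, which is a function of $H_{t-1}$. Hence, given $(H_{t-1},Z_{>t})$, the variables $\eta_{<t}$, $\eta_t$ and $Z_t$ are independent, and $\eta_t$ has law $\mu_t$. For monotone $F$, equation (2) now gives
$$\begin{aligned}&\mathbb E F(\eta_{<t},\eta_t,Z_{>t})-\mathbb E F(\eta_{<t},Z_t,Z_{>t})\\&\quad=\mathbb E\sum_{a\in\Omega}\bigl(\mu_t(a)-\min\{\mu_t(a),\nu_t(a)\}\bigr)\bigl(F(\eta_{<t},a,Z_{>t})-F(\eta_{<t},\bot,Z_{>t})\bigr)\ \ge\ 0.\end{aligned}$$
The sum over $t$ telescopes to $\mathbb E F(\eta)-\mathbb E F(Z)$. So $S$ is dominated.

**Size.** Let $k=e^3\sqrt{\ln D}$, and let $\varphi(\pi,\mu)=\pi\ln(\pi/\mu)-\pi+\mu$, with $\varphi(0,\mu)=\mu$. This function is nonnegative. Whenever $0\le\nu\le\pi$,
$$\nu\le k\min\{\mu,\nu\}+\frac{\varphi(\pi,\mu)}{\ln k-1}.\tag{3}$$
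Indeed, if $\nu\le k\mu$, the first term is at least $\nu$. Otherwise $\pi\ge\nu>k\mu$, and so $\varphi(\pi,\mu)\ge\nu(\ln k-1)$.

Both $\pi_t$ and $\mu_t$ are probability distributions on $\Omega_\bot$. Therefore $\mathbb E\sum_{a\in\Omega_\bot}\varphi(\pi_t(a),\mu_t(a))$ equals the conditional mutual information $I(\xi_t;Z_{>t}\mid H_{t-1})$. Apply (3) to $\nu_t(a),\pi_t(a),\mu_t(a)$, sum over $a\in\Omega$, take expectations, and use (2):
$$\Pr[t\in M]\le k\Pr[t\in S]+\frac{I(\xi_t;Z_{>t}\mid H_{t-1})}{\ln k-1}.\tag{4}$$

Write $\mathrm{Ent}$ for Shannon entropy in nats. Since $H_t$ determines both $\xi_t$ and $H_{t-1}$,
$$\sum_t I(\xi_t;Z_{>t}\mid H_{t-1})\le\sum_t I(H_t;Z\mid H_{t-1})=\sum_t\bigl(\mathrm{Ent}(Z\mid H_{t-1})-\mathrm{Ent}(Z\mid H_t)\bigr)\le\mathrm{Ent}(Z).$$

Let $|z|$ be the number of non-blank entries of $z\in\Omega_\bot^r$. Then $\rho(z)=D^{-|z|}(1+|\Omega|/D)^{-r}$ is a probability distribution. By Gibbs' inequality and $r|\Omega|\le D$,
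$$\mathrm{Ent}(Z)\le\mathbb E[-\ln\rho(Z)]\le\mathbb E|S|\ln D+1.$$

Finally, sum (4) over $t$. Since $\ln k-1=2+\frac12\ln\ln D$, we get
$$\mathbb E|M|\le k\,\mathbb E|S|+\frac{\mathbb E|S|\ln D+1}{2+\frac12\ln\ln D}\le\frac K2\,\mathbb E|S|+\frac12 .$$
As $\frac12\le\frac12\mathbb E|M|$, the lemma follows. ∎

**Corollary 5.** Let $M_0=\{t:\xi_t\neq\bot\}$ and let $T\ge0$ be an integer. There is a random partition of $M_0$ into dominated sets $S_1,\dots,S_T$ and a remainder $M_T$ with
$$\mathbb E|M_T|\le\max\{1,\ e^{-T/K}\,\mathbb E|M_0|\}.$$

*Proof.* For $j=1,\dots,T$, obtain $S_j$ by applying Lemma 4 to $M_{j-1}$ if $\mathbb E|M_{j-1}|\ge1$. Otherwise take $S_j=\emptyset$, which is dominated. Put $M_j=M_{j-1}\setminus S_j$. Each application of the lemma multiplies the expected size by at most $1-1/K$. ∎

## 3. Proof of Theorem 1

We may assume $\mathrm{NA}<\infty$. Write $X_i=\psi_i(U_i)$, where the $U_i$ are independent and uniform on $(0,1]$, and
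$$\psi_i(u)=\inf\{x\ge0:\Pr[X_i>x]\le u\}.$$
Each $\psi_i$ is finite and nonincreasing. We write $(y_i)_{i\in A}$ for the vector with these coordinates on $A$ and zeros elsewhere. Fix a policy, and let $P$ be its random probed set.

We need two standard estimates. The first is a form of Feige's sampling argument for subadditive functions [Fei09].

**Lemma 6.** For every feasible set $A$ and every integer $k\ge1$,
$$\mathbb E f\bigl((\psi_i(U_i/k))_{i\in A}\bigr)\le k\,\mathrm{NA}.$$

*Proof.* Let $\gamma_1,\dots,\gamma_n$ be uniform on $\{0,\dots,k-1\}$, independent of each other and of $U$. For $c\in\{0,\dots,k-1\}$, put
$$V_i^c=\frac{U_i+((\gamma_i+c)\bmod k)}{k}.$$
For each $c$, the vector $V^c$ has the same law as $U$. Also $\min_cV_i^c=U_i/k$, so $\psi_i(U_i/k)=\max_c\psi_i(V_i^c)$. Now apply (1). ∎

**Lemma 7.** Every random subset $R\subseteq P$ satisfies $\mathbb E f(X_R)\le2(\mathbb E|R|+1)\,\mathrm{NA}$.

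*Proof.* Put $v_i=f(X_{\{i\}})$, $\tau=2\,\mathrm{NA}$ and $\beta_i=\mathbb E[v_i\mathbf 1\{v_i>\tau\}]$. For a feasible set $A$ we have $\mathbb E\max_{i\in A}v_i\le\mathrm{NA}$. By Markov's inequality, all $v_i$ with $i\in A$ are at most $\tau$ with probability at least $1/2$. By independence,
$$\mathrm{NA}\ge\sum_{i\in A}\mathbb E\bigl[v_i\mathbf 1\{v_i>\tau\}\,\mathbf 1\{v_j\le\tau\text{ for all }j\in A\setminus\{i\}\}\bigr]\ge\frac12\sum_{i\in A}\beta_i .$$

By (1),
$$f(X_R)\le\tau|R|+\sum_{i\in P}v_i\mathbf 1\{v_i>\tau\}.$$
The event $\{i\in P\}$ is independent of $X_i$. So the last sum has expectation $\mathbb E\sum_{i\in P}\beta_i\le2\,\mathrm{NA}$. ∎

**Classifying the probes.** Put $\kappa=\lceil\min\{\sqrt r,\lambda\}\rceil$, and $\theta_j=2^{-j}/\kappa$ for $0\le j\le n$. A probe of element $i$ is

- *common* if $U_i>\theta_0$;
- *of level $j\in[n]$* if $\theta_j<U_i\le\theta_{j-1}$;
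- *exceptional* if $U_i\le\theta_n$.

Let $i_t$ be the $t$-th probed element, with $i_t=0$ if the policy has already stopped. Let $\xi_t=(i_t,j)$ if the $t$-th probe has level $j$, and let $\xi_t=\bot$ in all other cases. We apply Section 2 with
$$H_t=(i_1,\xi_1,\dots,i_t,\xi_t,i_{t+1}),\qquad\Omega=[n]^2,\qquad D=n^3.$$
Then $K=O(\lambda)$.

Given $H_{t-1}$ with $i_t\neq0$, the variable $U_{i_t}$ is uniform, because $i_t$ has not been probed before. This has three consequences:

1. $\mathbb E|M_0|\le r/\kappa$.
2. The expected number of exceptional probes is at most $r\theta_n\le1$.
3. The decoupled sequence $\eta$ can be generated by keeping $i_1,\dots,i_r$ and recomputing the symbols from an independent copy $U'$ of $U$.

Take the partition $S_1,\dots,S_T,M_T$ from Corollary 5. We bound the value of each part of the probed set.

**Common probes.** The vector of common outcomes is at most $(\psi_i(1/\kappa))_{i\in P}$. We have $\psi_i(1/\kappa)\le\psi_i(u/\kappa)$ for all $u\le 1$. So Lemma 6 shows that this vector has value at most $\kappa\,\mathrm{NA}$, for every realization of $P$.

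**Dominated sets.** For $z\in\Omega_\bot^r$, let $y(z)_i$ be the maximum of $\psi_i(\theta_j)$ over the symbols $(i,j)$ occurring in $z$, or zero if there are none. The function $F(z)=f(y(z))$ is monotone. If $\theta_j<u\le\theta_{j-1}$, then
$$\psi_i(u)\le\psi_i(\theta_j)\le\psi_i(u/2).$$
Hence every dominated set $S\subseteq M_0$ satisfies
$$\mathbb E f\bigl(X_{\{i_t:t\in S\}}\bigr)\le\mathbb E F(\xi_S)\le\mathbb E F(\eta)\le\mathbb E f\bigl((\psi_i(U_i'/2))_{i\in P}\bigr)\le2\,\mathrm{NA}.$$
The last step is Lemma 6 applied conditionally on $P$, which is independent of $U'$.

**The remaining probes.** These are the exceptional probes and the probes in $M_T$. We apply Lemma 7 to their union.

Adding the three contributions by (1) gives
$$\mathbb E f(X_P)\le\Bigl(\kappa+2T+2\max\Bigl\{1,\frac r\kappa e^{-T/K}\Bigr\}+4\Bigr)\mathrm{NA}.$$
If $r\le\lambda^2$, take $T=0$. The factor is then at most $3\sqrt r+5$. If $r>\lambda^2$, take $T=\lceil K\ln(r/\lambda^2)\rceil$. The factor is then at most $3\lambda+7+2K\ln(r/\lambda^2)$. In both cases it is $O(G(n,r))$. ∎

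## 4. The construction for the lower bounds

### 4.1 Codes

We use the standard expansion property of random codes. See [GUV09] for its connection to list recovery. We identify a word in $[Q]^\Pi$ with its set of (position, symbol) pairs, which is a subset of $\Pi\times[Q]$.

**Lemma 8.** Let $q,k,L,Q$ be positive integers. Let $\mathcal M$ be a set of at most $q^k$ messages, and let $\Pi$ be a finite set with $Q\ge6qL|\Pi|/k$. There is a map $C:\mathcal M\to[Q]^\Pi$ such that any $\ell\le L$ distinct messages $p_1,\dots,p_\ell$ satisfy
$$\sum_{a=1}^\ell|C(p_a)|-\Bigl|\bigcup_{a=1}^\ell C(p_a)\Bigr|\le k\ell.\tag{5}$$
If $L\ge2$, this map has two further properties:

- **(a)** The codewords of two distinct messages agree in at most $2k$ positions.
- **(b)** If $Y\subseteq\Pi\times[Q]$ and $|Y|\le Lk$, then fewer than $L$ messages $p$ have $|C(p)\cap Y|>2k$.

*Proof.* Choose all symbols independently and uniformly. Fix $\ell$ messages and reveal their $\ell|\Pi|$ symbols one at a time. The left side of (5) counts the symbols that repeat an earlier symbol in the same position. Each symbol is a repeat with conditional probability at most $L/Q$. So (5) fails with probability at most
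$$\binom{\ell|\Pi|}{k\ell}\Bigl(\frac LQ\Bigr)^{k\ell}\le\Bigl(\frac{e|\Pi|L}{kQ}\Bigr)^{k\ell}\le\Bigl(\frac e{6q}\Bigr)^{k\ell}.$$
There are at most $q^{k\ell}$ choices of messages, and $\sum_{\ell\ge1}(e/6)^{k\ell}<1$. This proves that $C$ exists.

Part (a) is the case $\ell=2$. For (b), inequality (5) shows that any $L$ distinct messages satisfy $\sum_a|C(p_a)\cap Y|\le|Y|+kL\le2kL$. ∎

### 4.2 Rounds, labels and items

The parameters are integers $d\ge2$, $J\ge1$ and $q\ge2$. Put
$$W=dJ,\qquad h=\lceil\log_2W\rceil,\qquad L=6W^3,\qquad Q=72qW^5,\qquad c_s=\lceil d2^{-s}\rceil\quad(1\le s\le h).$$
Note that $1\le c_s\le d$ and $\sum_sc_s\le d+h$.

**Rounds.** There are $m=d(2^J-1)$ rounds, divided into consecutive *blocks* $B_0,\dots,B_{J-1}$. Block $B_j$ consists of $2^j$ *groups*, each of $d$ consecutive rounds. A round $t\in B_j$ has weight $w_t=2^{-j}$. So each block has weight $d$, and the total weight is $W$.

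We set $B_j=\emptyset$ for $j\ge J$, and write $B_{\le i}$ and $B_{>i}$ for the corresponding unions of blocks. For a word $u\in[q]^m$, let $u^{(i)}$ be its restriction to $B_{\le i}$. In particular, $u^{(-1)}$ is the empty word.

**Codes.** For each $0\le i<J$ we encode the prefix $u^{(i)}$, whose length is less than
$$k_i=d2^{i+1}.$$
The set $\Pi_i$ of positions is defined as follows: for $1\le s\le h$, each round of $B_{i+s}$ *owns* $c_s$ positions, and different rounds own different positions. Then
$$\frac{|\Pi_i|}{k_i}\le\frac12\sum_{s=1}^h2^sc_s\le\frac12\sum_{s=1}^h(d+2^s)\le\frac{dh}2+2^h\le2W^2.$$
So Lemma 8 applies with $k=k_i$. Fix the resulting code $C_i:[q]^{B_{\le i}}\to[Q]^{\Pi_i}$.

**Labels.** For $t\in B_j$, the label $\mathrm{lab}_t(u)$ records:

1. the entries $u_{t'}$ for all rounds $t'<t$ in the group of $t$;
2. for each $1\le s\le\min\{h,j\}$, the symbols of $C_{j-s}(u^{(j-s)})$ in the positions owned by $t$.

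The label depends only on $u_1,\dots,u_{t-1}$.

**Items.** The *items of round $t$* are the distinct triples
$$x_t(u)=(t,\ \mathrm{lab}_t(u),\ u_t),\qquad u\in[q]^m.$$
Each has weight $w_t$. We write $w(\cdot)$ for the total weight of a set of rounds or of items. For a set $R$ of items, define
$$\mathrm{val}(R)=\max_{u\in[q]^m}\sum_{t=1}^m w_t\,\mathbf 1\{x_t(u)\in R\}.$$
This is an XOS function, and it is at most $W$.

**Size.** Each round has at most $\Delta=q^dQ^{d+h}$ items. For sufficiently large $n$,
$$d\le\lambda/100,\quad W\le(\ln n)^2,\quad q\le(\ln n)^{11}\qquad\Longrightarrow\qquad\Delta\le\sqrt n.\tag{6}$$
Indeed, these conditions give $Q\le(\ln n)^{22}$, and so
$$\ln\Delta\le(33d+22h)\ln\ln n\le0.33\ln n+O\bigl((\ln\ln n)^2\bigr).$$
If an instance has fewer than $n$ elements, we pad it with variables that are identically zero.

### 4.3 The overlap estimate

For a set $S$ of rounds, let
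$$\mathrm{load}_i(S)=\sum_{s=1}^hc_s\,|S\cap B_{i+s}|.$$
This is the number of positions of $\Pi_i$ owned by rounds in $S$.

**Lemma 9.** Let $i_0\ge0$. If $\mathrm{load}_i(S)\le3k_i$ for all $i_0\le i<J$, then $w(S\cap B_{>i_0})\le12$.

*Proof.* Put $\sigma_j=w(S\cap B_j)=2^{-j}|S\cap B_j|$. Dividing the hypothesis by $2^i$ gives
$$\sum_{s=1}^h c_s2^s\sigma_{i+s}\le6d\qquad(i_0\le i<J).$$
Since $c_s2^s\ge d$, the case $i=i_0$ gives $\sigma_{i_0+1}+\dots+\sigma_{i_0+h}\le6$. Since $c_h2^h\ge dJ$, each $i>i_0$ gives $\sigma_{i+h}\le6/J$. So the blocks after $B_{i_0+h}$ contribute at most $6$ in total. ∎

## 5. Proof of Theorem 2

Take $q=W$. The elements are the items, each active independently with probability $1/q$. The objective is $\mathrm{val}$ of the set of active probed items. A set is feasible if, for some $v\in[q]^m$, it is contained in
$$P(v)=\{(t,\mathrm{lab}_t(v),a):t\in[m],\ a\in[q]\}.$$
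This constraint is downward-closed, and feasible sets have at most $mq$ elements.

**An adaptive policy.** Having chosen $u_1,\dots,u_{t-1}$, probe the $q$ items $(t,\mathrm{lab}_t(u),a)$ with $a\in[q]$. If one of them is active, let $u_t$ be its last coordinate. Otherwise let $u_t=1$. The probed set is $P(u)$, which is feasible. Each round finds an active item with probability at least $1-1/e$. Hence
$$\mathrm{ADAP}\ge(1-1/e)W.$$

**Non-adaptive policies.** By monotonicity it suffices to consider a set $P(v)$. The active items among $x_1(v),\dots,x_m(v)$ have expected total weight $W/q=1$.

For a word $u\ne v$, any other item $x_t(u)$ that lies in $P(v)$ has its round in
$$S=\{t:\mathrm{lab}_t(u)=\mathrm{lab}_t(v),\ u_t\ne v_t\}.$$
We claim that $w(S)\le13$ for every $u$. Let $B_{i_0}$ be the first block on which $u$ and $v$ differ.

- The set $S$ contains no round before $B_{i_0}$.
- The set $S$ contains at most one round of each group, because $u_t\ne v_t$ makes all later labels in that group differ. Hence $w(S\cap B_{i_0})\le1$.
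- For $i\ge i_0$ we have $u^{(i)}\ne v^{(i)}$. The codewords $C_i(u^{(i)})$ and $C_i(v^{(i)})$ agree in all positions owned by $S$. So Lemma 8(a) gives $\mathrm{load}_i(S)\le2k_i$, and Lemma 9 gives $w(S\cap B_{>i_0})\le12$.

This proves the claim. Therefore $\mathrm{NA}\le14$, and the gap is $\Omega(dJ)$.

**Parameters.** We always have $G(n,r)\le2\sqrt r$. So when $r$ is bounded by a constant, any instance with gap $1$ suffices. We may therefore assume that $r$, and hence $n$, is large.

Put $b=\min\{\sqrt r,\lambda\}$, so that $G(n,r)=b\,(1+\ln(r/b^2))$. Choose
$$d=\lfloor b/100\rfloor,\qquad J=\Bigl\lfloor\tfrac14\log_2(r/d^2)\Bigr\rfloor .$$
Since $r/d^2\ge10^4r/b^2\ge10^4$, we have $J\ge3$ and $dJ=\Omega(G(n,r))$. Moreover,
$$q=dJ\le m\le d2^J\le\sqrt d\;r^{1/4}\le\sqrt r .$$
So feasible sets have at most $mq\le r$ elements. The hypotheses of (6) hold, so there are at most $m\Delta\le n$ elements. ∎

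## 6. Proof of Theorem 3

A cardinality constraint gives a non-adaptive policy two new options. It can concentrate its probes on heavy rounds, and it can use labels that come from no single word $v$. We remove the first advantage by splitting heavy items into many copies. We control the second with Lemma 8(b).

### The instance

Put $d=\lfloor\lambda/100\rfloor$ and $q=\lceil30(\ln n)^{10}\rceil$. Let $J$ be the largest integer with $dJq2^J\le r$. For large $n$ we have $1\le J\le\ln n$. Therefore
$$W\le(\ln n)^2,\qquad q\ge30W^5,\qquad Wq2^J\le r\le4Wq2^J.$$
Since $r\ge(\ln n)^{13}$, we get $2^J\ge r/(4Wq)\ge r^{1/13}/124$. Hence $W=\Omega(\lambda\log r)$.

For each item whose round is in $B_j$, create $2^{J-j}$ elements, called its *copies*. Each copy is active independently with probability $2^{j-J}/q$. By (6), the number of elements is at most $W2^J\Delta\le r\sqrt n\le n$.

The value of a set of elements is $\mathrm{val}$ of the set of items that have a copy in it. This function is XOS: maximize over $u$ and over the choice of one copy of each $x_t(u)$.

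The adaptive policy is that of Section 5, except that it probes all copies of the $q$ items in each round. It uses $\sum_jd2^j\cdot q2^{J-j}=Wq2^J\le r$ probes. Each round succeeds with probability at least $1-1/e$, so $\mathrm{ADAP}\ge(1-1/e)W$.

It remains to show that $\mathrm{NA}\le15$. Fix a set of at most $r$ elements, and let $R$ be the set of items with an active copy in it. Items belong to $R$ independently, each with probability at most $1/q$. For every copy, the weight of its item times its activation probability equals $2^{-J}/q$. Hence
$$\mathbb E\,w(R)\le r2^{-J}/q\le4W.\tag{7}$$

For each round we now define a short list of candidate items that does not depend on the outcomes in that round. We then show that every word collects at most constant weight outside these candidates.

### Lists of prefixes

Let $R^{-t}$ be $R$ without the items of round $t$, and let $\mathcal E_t$ be the event $w(R^{-t})\le4W^2$. For $0\le i<J$, let $Y_{i,t}\subseteq\Pi_i\times[Q]$ be the set of (position, symbol) pairs for the code $C_i$ that are recorded in labels of items of $R^{-t}$. Define
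$$\mathcal L_{i,t}=\bigl\{p\in[q]^{B_{\le i}}:\ |C_i(p)\cap Y_{i,t}|>2k_i\bigr\}.$$
Let $\mathcal L_{-1,t}$ consist of the empty word.

An item whose round is in $B_{i+s}$, with $1\le s\le h$, has weight $2^{-i-s}$ and records $c_s$ pairs for $C_i$. Also $c_s2^s\le d+2^h\le3W$. So on $\mathcal E_t$,
$$|Y_{i,t}|\le3W\,2^i\,w(R^{-t})\le12W^32^i\le Lk_i.$$
By Lemma 8(b), on $\mathcal E_t$ we have $|\mathcal L_{i,t}|\le L$ for every $i$.

### Candidates

For $t\in B_j$, let $\mathcal C_t$ be the set of items $x_t(u)$, over all words $u$ that satisfy at least one of these conditions:

- **(i)** $u^{(i)}\in\mathcal L_{i,t}$ for some $i\ge j$.
- **(ii)** $u^{(j-1)}\in\mathcal L_{j-1,t}$, and $x_{t'}(u)\in R$ for some round $t'>t$ in the group of $t$.

In case (i), the item $x_t(u)$ is determined by $u^{(i)}$. In case (ii), it is determined by $u^{(j-1)}$ and $x_{t'}(u)$, because the label of $x_{t'}(u)$ records the entries of the group up to and including $u_t$.

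Let $N_t$ be the number of items of $R$ in later rounds of the group of $t$. On $\mathcal E_t$ we obtain
$$|\mathcal C_t|\le L(J+N_t).$$
Since each group has $d$ rounds of equal weight, we also have $\sum_tw_tN_t\le d\,w(R)$.

Define
$$\Xi=\sum_tw_t\,\mathbf 1_{\mathcal E_t}\,|R\cap\mathcal C_t|.$$
Both $\mathcal C_t$ and $\mathcal E_t$ are determined by $R^{-t}$. Given $R^{-t}$, each item of round $t$ lies in $R$ with probability at most $1/q$. Using (7),
$$\mathbb E\,\Xi\le\frac Lq\,\mathbb E\sum_tw_t(J+N_t)\le\frac Lq\,(JW+4dW)\le\frac{30W^5}q\le1.\tag{8}$$

### Bounding the value

We claim that
$$w(R)\le4W^2\quad\Longrightarrow\quad\mathrm{val}(R)\le\Xi+13.\tag{9}$$
Assume $w(R)\le4W^2$, so that every event $\mathcal E_t$ holds. Fix a word $u$ and put $S=\{t:x_t(u)\in R\}$. Let $i^*$ be the largest $i$ with $\mathrm{load}_i(S)>3k_i$, and let $i^*=-1$ if there is no such $i$.

We first show that $u^{(i^*)}\in\mathcal L_{i^*,t}$ for every round $t$. This is trivial if $i^*=-1$. Otherwise, round $t$ owns at most $d\le k_{i^*}$ positions of $\Pi_{i^*}$, and so
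$$|C_{i^*}(u^{(i^*)})\cap Y_{i^*,t}|\ge\mathrm{load}_{i^*}(S\setminus\{t\})>2k_{i^*}.$$

Now split $S$ into three parts.

- If $t\in S\cap B_{\le i^*}$, then $x_t(u)\in R\cap\mathcal C_t$ by (i).
- If $t\in S\cap B_{i^*+1}$, then $x_t(u)\in R\cap\mathcal C_t$ by (ii), unless $t$ is the last round of $S$ in its group. These last rounds have total weight at most $1$.
- By the maximality of $i^*$, Lemma 9 applies with $i_0=i^*+1$. It gives $w(S\cap B_{>i^*+1})\le12$.

Thus $w(S)\le\Xi+13$ for every $u$, which proves (9).

By (7) and Markov's inequality, $\Pr[w(R)>4W^2]\le1/W$. Since $\mathrm{val}(R)\le W$ always holds, (8) and (9) give
$$\mathbb E\,\mathrm{val}(R)\le1+13+1=15.$$
Hence $\mathrm{NA}\le15$, and the gap is at least $(1-1/e)W/15=\Omega(\lambda\log r)$. ∎

Taking $r=\lfloor\sqrt n\rfloor$ gives a gap of $\Omega(\log^2n/\log\log n)$ under a cardinality constraint. By Theorem 1, no subadditive objective, choice of distributions or prefix-closed constraint gives a gap of larger order.

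## References

- **[Fei09]** U. Feige. On maximizing welfare when utility functions are subadditive. *SIAM Journal on Computing* 39(1), 2009.
- **[GNS17]** A. Gupta, V. Nagarajan and S. Singla. Adaptivity gaps for stochastic probing: submodular and XOS functions. *SODA* 2017. arXiv:1608.00673.
- **[GUV09]** V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh–Vardy codes. *Journal of the ACM* 56(4), 2009.
- **[KMS24]** T. Kesselheim, M. Molinaro and S. Singla. Supermodular approximation of norms and applications. *STOC* 2024.
- **[LLZ25]** J. Li, Y. Liu and Y. Zhang. Adaptivity gaps for stochastic probing with subadditive functions. arXiv:2504.15547, 2025.
- **[PG99]** V. H. de la Peña and E. Giné. *Decoupling: From Dependence to Independence.* Springer, 1999.
- **[RS26]** A. Rubinstein and S. Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437, 2026.
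- **[Zha26]** H. Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880, 2026.
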